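\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, mathtools, a4wide}
\usepackage[T1]{fontenc}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]

\newcommand{\Z}{\mathbf Z}
\newcommand{\C}{\mathbf C}
\newcommand{\OO}{\mathcal O}
\newcommand{\Sq}{\mathcal S}
\newcommand{\SL}{\mathrm{SL}_2(\mathbf Z)}
\DeclareMathOperator{\cond}{cond}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Square-free coefficients of Hermitian cusp forms]{A short proof that Hermitian cusp forms of degree $2$ are determined by their essentially square-free Fourier coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Anamby and Das proved that a non-zero Hermitian cusp form of degree $2$, over an imaginary quadratic field of class number one, has non-zero Fourier coefficients at $\gg X^{1-\varepsilon}$ essentially square-free discriminants up to $X$. We give a short proof, valid for every class number. It needs neither a Fourier--Jacobi coefficient of prime index nor a non-vanishing theorem for theta components. The required result on elliptic cusp forms is proved as well.
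\end{abstract}
\maketitle

\section{Introduction}

It is a classical problem to decide which Fourier coefficients suffice to identify a modular form. In one variable there are two familiar answers: an initial segment is enough by Sturm's bound, and a newform is recognised from its coefficients at almost all primes by multiplicity one.

In degree $2$ the coefficients are indexed by matrices, and one looks for arithmetically natural sets of matrices with the same property. Zagier \cite{Za} showed that the primitive matrices suffice for Siegel cusp forms of degree $2$. Yamana \cite{Ya} extended this to higher degrees and to other tube domains, including the Hermitian ones. Saha \cite{Sa} narrowed Zagier's set to the matrices of odd square-free discriminant. The Hermitian counterpart of Saha's theorem is due to Anamby and Das \cite{AD}, and the purpose of this note is to give a short proof of it.

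Let $K$ be an imaginary quadratic field with discriminant $D<0$ and ring of integers $\OO$. Let $S_k(\OO)$ be the space of cusp forms of weight $k$ for the full Hermitian modular group of degree $2$ (see section~\ref{sec:hmf}). We write $a(F,T)$ for the Fourier coefficients of $F\in S_k(\OO)$, and call the positive integer $\Delta(T)=|D|\det T$ the discriminant of $T$. Finally, $\Sq_M$ denotes the set of square-free positive integers prime to $M$.

\begin{thm}\label{th:1}
Let $F\in S_k(\OO)$ be non-zero. There is a positive divisor $\delta$ of $D$ with the following properties.
\begin{itemize}
\item[(a)] There are infinitely many $T$ with $a(F,T)\neq0$ and $\Delta(T)=\delta n$, $n\in\Sq_D$.
\item[(b)] For every $\varepsilon>0$,
\[
\#\{n<X : n\in\Sq_D,\ a(F,T)\ne0 \text{ for some $T$ with } \Delta(T)=\delta n\}\gg_{F,\varepsilon}X^{1-\varepsilon}.
\]
\end{itemize}
\end{thm}

If $K$ has class number one, then $|D|$ is an odd prime, $4$ or $8$. Hence $\delta=p_K^\alpha$, where $p_K$ is the prime dividing $D$ and $\alpha\le 1$, $2$ or $3$ respectively. So Theorem~\ref{th:1} contains \cite[Theorem~1]{AD}, which treats these nine fields and allows $\alpha\le2$ for $D\ne-8$ and $\alpha\le3$ for $D=-8$.

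We recall the existing proofs. Anamby and Das combine Yamana's theorem with a theorem of Iwaniec \cite{Iw} on prime values of quadratic polynomials to find a non-zero Fourier--Jacobi coefficient of prime index. They then develop a theory of index-old Hermitian Jacobi forms to show that some Eichler--Zagier map, possibly twisted, does not annihilate it. For Siegel forms, B\"ocherer and Das \cite{BD} replaced such maps by a non-vanishing theorem for `primitive' theta components, and suggested that this should also work for Hermitian forms. The closest work is a recent preprint of Narahara \cite{Na}, which needs no prime or square-free index. It uses the Weil representation to control the `adjoint content' of $T$ and so to select a suitable non-zero theta component \cite[\S4]{Na}, and then applies a result on coefficients at primes from \cite{BD}. Narahara obtains prime discriminants, for every $K$ and in every degree $\geq 2$. In particular the statement of Theorem~\ref{th:1} is known, even with $\delta=1$, and only the proof is offered as new.

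Each of these arguments has to show that a theta component of a special kind, or a special combination of components, is non-zero. \textsl{For Theorem~\ref{th:1} this step can be left out.} We proceed as follows.

$(i)$ Zagier's argument and a change of basis in $\SL$ give a matrix $T_0$ with $a(F,T_0)\ne0$ whose lower right entry $m$ is prime to $\Delta(T_0)$. We take the theta component in which $a(F,T_0)$ occurs, which is trivially non-zero. After rescaling and projecting to a character $\chi$, it becomes an elliptic cusp form of level $(Dm)^2$.

$(ii)$ The only obstruction to square-free coefficients is a dilation $\tau\mapsto\delta\tau$ coming from oldforms. The Fourier expansion is supported on known classes modulo $Dm$. This determines the power of a prime $p$ in $\delta$, unless $p\mid D$ and these classes vanish modulo the $p$-part of $D$. But in that case $\chi$ is ramified at $p$, and its conductor bounds the dilation. Either way $\delta\mid D$.

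The first sentence of $(ii)$ is made precise by the following theorem, in which $\cond\chi$ is the conductor of $\chi$.

\begin{thm}\label{th:2}
Let $f\in S_\kappa(L,\chi)$ be a non-zero elliptic cusp form of integral weight. There is a positive divisor $\delta$ of $L/\cond\chi$ such that, for all $M\ge1$ and $\varepsilon>0$,
\[
\#\{n\le X : n\in\Sq_M,\ a(f,\delta n)\neq0\}\gg_{f,M,\varepsilon}X^{1-\varepsilon}.
\]
\end{thm}

When $L/\cond\chi$ is square-free, the case $M=L$ gives \cite[Theorem~2]{AD}. The proof in section~\ref{sec:ell} reduces to a single newform by a method of Balog and Ono \cite{BO}. Anamby and Das use that method for the qualitative part of their theorem, and sharper counts based on multiplicity one appear in \cite{BD}. For a single newform a few lines of counting suffice, and these replace the Petersson norm computations and the second moment sieve of \cite{AD}.

Beyond the basic properties of Fourier--Jacobi expansions, we quote only the transformation law of theta series, newform theory, and the estimates of Rankin and Deligne. They are stated in section~\ref{sec:not}, and all of them are also used in \cite{AD}. No result proved in \cite{AD,BD,Iw,Na,Ya} is used.

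\section{Notation and terminology}\label{sec:not}

We put $e(z)=e^{2\pi iz}$ and $\sqrt D=i\sqrt{|D|}$. The conjugate transpose of a matrix $A$ is $A^*$, and $v_p$ is the $p$-adic valuation. The quadratic character $\chi_D$ of $K$ is primitive modulo $|D|$. Lower bounds in $X$ are meant for all sufficiently large $X$.

For $x\in\OO$, the number $x/\sqrt D$ has trace $(x-\bar x)/\sqrt D\in\Z$ and norm $|x|^2/|D|$. It is therefore an algebraic integer as soon as this norm is in $\Z$:
\begin{equation}\label{eq:diff}
x\in\OO \text{ and $D$ divides } |x|^2 \quad\Longrightarrow\quad x\in\sqrt D\,\OO .
\end{equation}

\subsection{Hermitian modular forms}\label{sec:hmf}
The Hermitian modular group consists of the $g\in M(4,\OO)$ with $g^*Jg=J$, where $J=\begin{psmallmatrix}0&-I_2\\ I_2&0\end{psmallmatrix}$. A form $F\in S_k(\OO)$ is holomorphic on $\{Z\in M(2,\C):(Z-Z^*)/2i>0\}$ and satisfies
\[
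F\big((AZ+B)(CZ+E)^{-1}\big)=\det(CZ+E)^kF(Z)
\]
for all $\begin{psmallmatrix}A&B\\C&E\end{psmallmatrix}$ in this group. Its Fourier expansion $F(Z)=\sum_Ta(F,T)e(\tr TZ)$ runs over the positive definite matrices
\[
T=[n,r,m]:=\begin{pmatrix}n& r/\sqrt D\\ -\bar r/\sqrt D&m\end{pmatrix}\qquad(n,m\in\Z,\ r\in\OO),
\]
and we put $a(F,T)=0$ if $T$ is not positive definite. Note that
\begin{equation}\label{eq:disc}
\Delta([n,r,m])=|D|nm-|r|^2 .
\end{equation}
For $U\in\mathrm{SL}_2(\OO)$ we have $F(UZU^*)=F(Z)$. So both $a(F,T)$ and $\Delta(T)$ are unchanged by $T\mapsto U^*TU$.

\subsection{Hermitian Jacobi forms}\label{sec:hjf}
Write $Z=\begin{psmallmatrix}\tau&z_1\\z_2&\tau'\end{psmallmatrix}$. Then $F(Z)=\sum_{m\ge1}\phi_m(\tau,z_1,z_2)e(m\tau')$, where
\[
\phi_m(\tau,z_1,z_2)=\sum_{n,r}a(F,[n,r,m])\,e\Big(n\tau+\frac{rz_2-\bar rz_1}{\sqrt D}\Big).
\]
The function $\phi_m$ is holomorphic for $\operatorname{Im}\tau>0$ and $z_1,z_2\in\C$. For $\gamma=\begin{psmallmatrix}a&b\\c&d\end{psmallmatrix}\in\SL$ it satisfies $\phi_m|_{k,m}\gamma=\phi_m$, where
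\begin{equation}\label{eq:slash}
(\phi|_{k,m}\gamma)(\tau,z_1,z_2)=(c\tau+d)^{-k}\,e\Big(\frac{-mcz_1z_2}{c\tau+d}\Big)\,\phi\Big(\gamma\tau,\frac{z_1}{c\tau+d},\frac{z_2}{c\tau+d}\Big).
\end{equation}

\subsubsection*{Theta decomposition}
Fix $m$ and put $N=|D|m$. For $s\in\OO$ let
\[
h_s(\tau)=\sum_{n}a(F,[n,s,m])\,e\Big(\Big(n-\frac{|s|^2}{N}\Big)\tau\Big),\qquad
\theta_s=\sum_{r\in s+m\sqrt D\,\OO}e\Big(\frac{|r|^2}{N}\tau+\frac{rz_2-\bar rz_1}{\sqrt D}\Big).
\]
The invariance of $a(F,T)$ under $U=\begin{psmallmatrix}1&0\\ \lambda&1\end{psmallmatrix}$, $\lambda\in\OO$, shows that $h_s$ depends only on the class of $s$ in $\OO/m\sqrt D\,\OO$. Hence $\phi_m=\sum_sh_s\theta_s$, the sum being over these classes. For fixed $\tau$ the $\theta_s$ are linearly independent, since they involve disjoint sets of exponentials.

The $\theta_s$ are the Jacobi theta series of the lattice $\OO$ with the quadratic form $m|x|^2$, which has level $N$ and discriminant $Dm^2$. We use their classical transformation law (see \cite{Ha}, and \cite[\S4]{Sch} for general lattices of even rank): \emph{the span of the $\theta_s$ is stable under the action $|_{1,m}$ of $\SL$, and}
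\[
\theta_s|_{1,m}\gamma=\chi_D(d)\,\theta_{as}\qquad\text{\emph{if} } b\equiv c\equiv0 \pmod N .
\]

Now compare the coefficients of the $\theta_s$ in $\phi_m|_{k,m}\gamma=\phi_m$. We find that the span of the $h_s$ is stable under $\SL$ in weight $k-1$, and that $h_s|_{k-1}\gamma=\chi_D(d)h_{as}$ if $b\equiv c\equiv0\pmod N$. All the $h_s$ vanish at $\infty$, so they are cusp forms on $\Gamma(N)$. Put
\begin{equation}\label{eq:fs}
f_s(\tau):=h_s(N\tau)=\sum_n a(F,[n,s,m])\,e\big(\Delta([n,s,m])\,\tau\big).
\end{equation}
Since $N\cdot\gamma\tau=\begin{psmallmatrix}a&Nb\\c/N&d\end{psmallmatrix}(N\tau)$, these cusp forms satisfy
\begin{equation}\label{eq:diamond}
f_s|_{k-1}\gamma=\chi_D(d)\,f_{as}\qquad\text{for all }\gamma=\begin{psmallmatrix}a&b\\c&d\end{psmallmatrix}\in\Gamma_0(N^2).
\end{equation}

\subsection{Elliptic modular forms}\label{sec:emf}
Let $S_\kappa(L,\chi)$ be the space of cusp forms $f=\sum_{n\ge1}a(f,n)e(n\tau)$ of weight $\kappa\in\Z$ with $f|_\kappa\gamma=\chi(d)f$ for $\gamma\in\Gamma_0(L)$. It is zero unless $\kappa\ge1$. With $\kappa$ and $\chi$ fixed, `newform' will mean a normalised newform $g$ of weight $\kappa$ whose character is induced by the same primitive character as $\chi$. Its level $L_g$ is thus a multiple of $\cond\chi$. We need three standard facts.
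\begin{itemize}
\item[(E1)] $S_\kappa(L,\chi)$ is spanned by the forms $g(d\tau)$, where $g$ is a newform and $dL_g\mid L$ \cite[\S4.6]{Mi}.
\item[(E2)] The coefficients of a newform are multiplicative. Two distinct newforms have different $p$-th coefficients for infinitely many primes $p$ \cite[\S4.6]{Mi}.
\item[(E3)] A newform $g$ satisfies $\sum_{n\le X}|a(g,n)|^2\sim c_gX^\kappa$ with $c_g>0$ \cite{Ra}, and $|a(g,n)|^2\ll_\varepsilon n^{\kappa-1+\varepsilon}$ (\cite{De}, and \cite{DS} for $\kappa=1$).
\end{itemize}

\section{Proof of Theorem \ref{th:1}}\label{sec:main}

In this section we assume Theorem~\ref{th:2}. Its proof in section~\ref{sec:ell} uses only (E1)--(E3).

\subsection{Reduction to Hermitian Jacobi forms}
The first half of the next proof is Zagier's argument \cite[p.~387]{Za}; see also \cite{Ya}. The second half is Gauss's way of making a primitive binary form take a value prime to a given integer \cite[art.~228]{Ga}.

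\begin{lem}\label{lem:index}
Let $F\in S_k(\OO)$ be non-zero. Then $a(F,T_0)\neq0$ for some $T_0$ whose lower right entry is prime to $\Delta(T_0)$.
\end{lem}

\begin{proof}
Choose $m$ with $\phi_m\ne0$, and expand $\phi_m=\sum_{\mu,\nu\ge0}g_{\mu,\nu}(\tau)z_1^\mu z_2^\nu$. Let $g=g_{\mu,\nu}$ be a non-zero coefficient with $\mu+\nu$ minimal. The exponential factor in \eqref{eq:slash} does not affect the terms of lowest degree, so $g$ transforms with weight $k+\mu+\nu$ under $\SL$. Its $n$-th Fourier coefficient is a finite linear combination of the numbers $a(F,[n,r,m])$, $r\in\OO$. In particular $g$ is a cusp form. By Theorem~\ref{th:2} with $L=1$ and $M=m$, we have $a(g,n)\ne0$ for some $n$ prime to $m$. Hence $a(F,T)\ne0$ for some $T=[n,r,m]$ with $(n,m)=1$.

Let $y$ be the product of the primes that divide both $\Delta(T)$ and $m$, and let $x$ be the product of the other primes dividing $\Delta(T)$. As $(x,y)=1$, there is a matrix $U=\begin{psmallmatrix}*&x\\ *&y\end{psmallmatrix}\in\SL$. Then $T_0=U^*TU$ has the same Fourier coefficient and discriminant as $T$, and its lower right entry is
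\[
nx^2+bxy+my^2,\qquad b=(r-\bar r)/\sqrt D\in\Z .
\]
Modulo a prime dividing $x$, this is $my^2\not\equiv0$. Modulo a prime dividing $y$, it is $nx^2\not\equiv0$.
\end{proof}

\subsection{Reduction to elliptic cusp forms and end of the proof}
Let $T_0=[n_0,r,m]$ be given by Lemma~\ref{lem:index}, and use the notation of section~\ref{sec:hjf} for this $m$. By \eqref{eq:disc} and \eqref{eq:fs},
\[
(m,|r|^2)=1\qquad\text{and}\qquad f_r\neq0 .
\]
Let $\ell$ be the order of $r$ in the additive group $\OO/m\sqrt D\,\OO$. It divides $N=|D|m$. For a Dirichlet character $\psi$ modulo $\ell$, put
\[
f^\psi=\sum_{u\in(\Z/N\Z)^\times}\psi(u)f_{ur}.
\]
In the sum of the $f^\psi$ over all $\psi$, only the terms with $u\equiv1\pmod\ell$ survive. This sum is therefore a positive multiple of $f_r$, and we can fix $\psi$ with $f^\psi\ne0$. By \eqref{eq:diamond} and $ad\equiv1\pmod N$,
\[
f^\psi\in S_{k-1}(N^2,\chi),\qquad\text{where }\chi=\chi_D\psi .
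\]

Theorem~\ref{th:2} now gives a positive integer $\delta$ with
\begin{equation}\label{eq:delta}
\delta\mid N^2/\cond\chi
\end{equation}
such that $a(f^\psi,\delta n)\ne0$ for $\gg_{F,\varepsilon}X^{1-\varepsilon}$ integers $n<X$ in $\Sq_D$. For each such $n$, some $f_{ur}$ has a non-zero coefficient at $\delta n$. By \eqref{eq:fs}, there is then a matrix $T=[*,ur,m]$ with $a(F,T)\ne0$ and
\begin{equation}\label{eq:cong}
\delta n=\Delta(T)\equiv-u^2|r|^2\pmod N,\qquad (u,N)=1 .
\end{equation}
This proves (b), and hence (a), once we show that $\delta\mid D$.

Let $p$ be a prime dividing $\delta$. Then $p\mid N$ by \eqref{eq:delta}, so $p$ divides $|r|^2$ by \eqref{eq:cong}, and so $p\nmid m$. Thus $v_p(N)=v_p(D)$; call this number $\nu$. We must show that $v_p(\delta)\le\nu$, and may assume that $p^\nu\mid\delta$.

Then $p^\nu$ divides $|r|^2$ by \eqref{eq:cong}. Applying \eqref{eq:diff} to $x=p^{-\nu}|D|r$ gives $p^{-\nu}Nr\in m\sqrt D\,\OO$. Hence $\ell$ divides $p^{-\nu}N$, which is prime to $p$. So $\chi=\chi_D\psi$ has the same $p$-component as the primitive character $\chi_D$, and $v_p(\cond\chi)=\nu$. Now \eqref{eq:delta} gives $v_p(\delta)\le2\nu-\nu=\nu$, as required. \qed

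\section{The case of elliptic modular forms}\label{sec:ell}

\subsection{Square-free coefficients of newforms}

\begin{lem}\label{lem:new}
Let $g_1,\dots,g_t$ be distinct newforms, and let $A(n)=\sum_{i=1}^tc_i\,a(g_i,n)$ with $c_i\in\C$ not all zero. Then for all $M\ge1$ and $\varepsilon>0$,
\[
R(X):=\#\{n\le X:n\in\Sq_M,\ A(n)\ne0\}\gg_{A,M,\varepsilon}X^{1-\varepsilon}.
\]
\end{lem}

\begin{proof}
We may assume that $c_1\ne0$. We use induction on $t$, for all $M$ at once.

Let $t=1$ and $g=g_1$. The two estimates in (E3) show that $a(g,n)\neq0$ for $\gg X^{1-\varepsilon}$ integers $n\le X$. Write each such $n$ as $n=wv$, where $w\in\Sq_M$ is the product of the primes $p\nmid M$ with $v_p(n)=1$. Since $(w,v)=1$, multiplicativity gives $a(g,w)\ne0$. The factor $v$ lies in the set $V$ of positive integers in which no prime $p\nmid M$ has exponent $1$, and
\[
\sum_{v\in V}v^{-2/3}=\prod_{p\mid M}\frac1{1-p^{-2/3}}\ \prod_{p\nmid M}\Big(1+\frac{p^{-4/3}}{1-p^{-2/3}}\Big)<\infty .
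\]
As $R(X/v)$ is at most $R(X)$ and at most $X/v$, we obtain
\[
X^{1-\varepsilon}\ll\sum_{v\in V}R(X/v)\le\sum_{v\in V}R(X)^{1/3}(X/v)^{2/3}\ll R(X)^{1/3}X^{2/3}.
\]
Thus $R(X)\gg X^{1-3\varepsilon}$, which settles the case $t=1$.

Let $t>1$. By (E2) there is a prime $p\nmid M$ with $a(g_1,p)\ne a(g_t,p)$. For $n\in\Sq_{Mp}$, multiplicativity gives
\[
A(pn)-a(g_t,p)A(n)=\sum_{i=1}^{t-1}c_i\big(a(g_i,p)-a(g_t,p)\big)\,a(g_i,n).
\]
The coefficient of $a(g_1,n)$ on the right is non-zero. By induction, the right side is non-zero for $\gg X^{1-\varepsilon}$ integers $n\le X/p$ in $\Sq_{Mp}$. For each of them, at least one of $n$ and $pn$ is counted by $R(X)$. The pairs $\{n,pn\}$ are disjoint because $p\nmid n$, so $R(X)\gg X^{1-\varepsilon}$.
\end{proof}

\subsection{Proof of Theorem \ref{th:2}}
By (E1) we can write
\[
f(\tau)=\sum_{i=1}^t\ \sum_{d\mid L/\cond\chi}c_{i,d}\,g_i(d\tau)
\]
with distinct newforms $g_i$. Let $\delta$ be the least $d$ for which some $c_{i,d}$ is non-zero, and let $(n,L)=1$. A non-zero term $c_{i,d}\,g_i(d\tau)$ can contribute to $a(f,\delta n)$ only if $d\mid\delta n$. Since $(d,n)=1$, this forces $d\mid\delta$, and then $d=\delta$ by minimality. Hence
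\[
a(f,\delta n)=\sum_{i=1}^tc_{i,\delta}\,a(g_i,n)\qquad\text{whenever }(n,L)=1 .
\]
The theorem follows from Lemma~\ref{lem:new}, applied with $LM$ in place of $M$. \qed

\end{document}
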